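\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rat}{\mathrm{Rat}}
\newcommand{\bif}{\mathrm{bif}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{defi}[tm]{Definition}

\title{Strong bifurcation loci without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F46, 32U15, 28A78}

\begin{document}

\begin{abstract}
Gauthier proved that the support of the bifurcation measure of the moduli space $\M_d$ of degree $d$ rational maps has Hausdorff dimension $2(2d-2)$ near each of its points. We give a short proof of this theorem. A Cantor repeller defines a sequence of Monge--Amp\`ere measures in parameter space. An integration by parts shows that they live on the support of the bifurcation measure, and the Chern--Levine--Nirenberg inequality bounds their dimension from below. No transversality, renormalization or transfer map is needed.
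\end{abstract}

\maketitle

\section{Introduction}

Bifurcation loci are as large as they can be in terms of Hausdorff dimension. Shishikura \cite{Sh} discovered this for quadratic polynomials, and Tan Lei \cite{Tan} and McMullen \cite{McU} extended it to all holomorphic families of rational maps. We are concerned here with the parameters at which all the critical points bifurcate independently.

Fix $d\geq2$, and let $L(f)$ be the Lyapunov exponent of a degree $d$ rational map $f$ for its measure of maximal entropy. By the work of DeMarco \cite{DeM1,DeM2}, the bifurcation locus of a family is the support of $dd^cL$. The function $L$ descends to the moduli space $\M_d$, which has complex dimension $2d-2$, and there it defines the \emph{bifurcation measure} $\mu_\bif:=(dd^cL)^{2d-2}$ of Bassanelli and Berteloot \cite{BB}. Our purpose is to give a simple proof of the main theorem of \cite{G1}:

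\begin{tm}[Gauthier]\label{tmmain}
Every open set $\Omega\subset\M_d$ which meets $\supp(\mu_\bif)$ satisfies
\[\dim_H(\supp(\mu_\bif)\cap\Omega)=2(2d-2).\]
\end{tm}

Let us recall how this has been proved so far. In \cite{G1}, a weak transversality theorem is obtained by quasiconformal methods. It is used to build a H\"older transfer map, which carries products of hyperbolic sets to parameter space, and a renormalization argument shows that the images lie in $\supp(\mu_\bif)$. The density theorem of Buff and Epstein \cite{BE} then gives the result near every point. A second proof \cite{G2} transfers products of Mandelbrot sets instead; it depends on \cite{Sh}, on \cite{Du} and on the support criterion of \cite{G1}. Astorg, Gauthier, Mihalache and Vigny \cite{AGMV} proved that $\supp(\mu_\bif)\cap\Omega$ even has positive volume, which requires parameter exclusion for Collet--Eckmann maps. Two steps of the original proof have also been shortened: the density theorem by Dujardin \cite{Du}, and the support criterion in \cite{AGMV} (see also \cite{G3}). In each case one first finds parameters at which the critical orbits move transversely or properly, and then compares small neighborhoods of these parameters with the dynamical plane.

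We avoid both operations. Our proof rests on the following notion.

\begin{defi}\label{defrep}
Let $s>0$. An $s$-\emph{repeller} of a rational map $f$ is a collection of $\ell\geq2$ inverse branches $g_1,\ldots,g_\ell$ of one iterate $f^N$ such that, after a M\"obius change of coordinate,
\begin{enumerate}
\item the $g_i$ are holomorphic near $\overline\D$ and map $\overline\D$ onto pairwise disjoint subsets of $\D$,
\item $|g_i'|>\ell^{-1/s}$ on $\overline\D$.
\end{enumerate}
\end{defi}

We call $f$ \emph{Misiurewicz} if all its critical points are eventually mapped into a hyperbolic set of $f$. The heart of the paper is Section \ref{secloc}, where we prove:

\begin{tm}\label{tmloc}
Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of degree $d$ rational maps with all critical points marked, where $\Lambda\subset\C^{2d-2}$ is open, and let $\mu:=(dd^cL)^{2d-2}$. Suppose that $\lambda_0\in\supp(\mu)$ and that $f_{\lambda_0}$ has an $s$-repeller. Then, for every neighborhood $W$ of $\lambda_0$,
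\[\dim_H\{\lambda\in W\cap\supp(\mu)\ :\ f_\lambda\text{ is Misiurewicz}\}\geq(2d-2)s.\]
\end{tm}

The closest earlier work is that of Dujardin \cite[\S4]{Du}, and we start from his construction. He lets the balanced measure of a repeller move with the parameter and pulls back the resulting current by the $n$-th iterates of the critical points. The product of these pull-backs is a measure $\sigma_n$ which, suitably normalized, converges to $\mu$. He then uses the intersection theory of laminar currents to find transverse intersections. We show directly that \emph{each} $\sigma_n$ is carried by $\supp(\mu)$ and gives mass $O(r^{(2d-2)s})$ to balls of radius $r$. These are Propositions \ref{propsupp} and \ref{propdim}, and they replace the transversality theorem, the support criterion and the transfer map.

Both arguments have precursors. The first opposes exponential growth to a mass bound which holds where a bifurcation current vanishes. For currents of bidegree $(1,1)$ this bound is in Dujardin and Favre \cite{DF}, and Bianchi \cite{Bi} detects bifurcations at Misiurewicz parameters by the growth of postcritical volume. The second adapts the usual dimension estimate for currents with H\"older potentials \cite[\S1.7]{Si}.

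Section \ref{secMis} concerns a single map, and supplies repellers with $s$ close to $2$:

\begin{tm}\label{tmMis}
A Misiurewicz rational map has an $s$-repeller for every $0<s<2$.
\end{tm}

This is a form of the known fact that such maps have hyperbolic dimension $2$, which is deduced in \cite{G1} from results of Urba\'nski \cite{U} and McMullen \cite{McH}. We include a direct proof by the standard covering argument for radial points (compare \cite{Re}).

In Section \ref{secend} we obtain Theorem \ref{tmmain} by using Theorem \ref{tmloc} twice. An arbitrary repeller gives one Misiurewicz parameter in $\supp(\mu_\bif)\cap\Omega$, and the repellers of that parameter give the dimension. Apart from the construction of $\mu_\bif$ and DeMarco's formula, we use only textbook results. We do not treat the companion results of \cite{G1}, such as those on polynomials.

\subsection{Notation}
We write $m:=2d-2$ throughout. Discs in $\C$ are denoted by $\D(z,r)$, with $\D:=\D(0,1)$, and Euclidean balls in $\C^m$ by $\B(\lambda,r)$. If $B$ is a disc or a ball, $tB$ has the same center and $t$ times the radius. The Julia set of $f$ is $\J_f$, and $\|f'\|$ is the norm of the derivative in the spherical metric. Finally, $\Leb$ is planar area.

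\section{The framework}

\subsection{Hyperbolic sets and repellers}\label{secrep}

A compact set $H\subset\p^1$ is \emph{hyperbolic} for $f$ if $f(H)\subset H$ and $\|(f^n)'\|\to\infty$ uniformly on $H$.

Given a repeller and a word $I=i_1\ldots i_k$, put $g_I:=g_{i_1}\circ\cdots\circ g_{i_k}$. For each $k$, the $\ell^k$ sets $g_I(\overline\D)$ are pairwise disjoint. The \emph{limit set} $E:=\bigcap_k\bigcup_{|I|=k}g_I(\overline\D)$ is compact and $f^N(E)=E$. Since $g_i(\D)\Subset\D$, the $g_i$ are uniform contractions of the Poincar\'e metric of $\D$, so $\|(f^{kN})'\|\to\infty$ uniformly on $E$. As $\|f'\|$ is bounded, the chain rule shows that $E\cup f(E)\cup\cdots\cup f^{N-1}(E)$ is hyperbolic. In particular, \emph{$f$ is Misiurewicz if every critical orbit meets $E$}.

The next lemma is classical (see \cite[Lemma 4.1]{Du}).

\begin{lm}\label{lmexist}
Every rational map of degree $d\geq2$ has an $s$-repeller for some $s>0$.
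\end{lm}

\begin{proof}
There are infinitely many repelling cycles, so one of them meets no critical orbit. Let $p$ be its period. Choose the coordinate so that $0$ is on this cycle and the branch $\gamma$ of $f^{-p}$ fixing $0$ satisfies $|\gamma(z)|\leq\theta|z|$ near $\overline\D$, with $\theta<1$. The Julia set is perfect and the backward orbit of $0$ under $f^p$ is dense in it, so $f^{pq}(b)=0$ for some $b\in\D\setminus\{0\}$ and $q\geq1$. By the choice of the cycle, $f^{pq}$ has a local inverse $\phi$ with $\phi(0)=b$. For large $k$, the branches $g_1:=\gamma^{q+k}$ and $g_2:=\phi\circ\gamma^k$ of $f^{-p(q+k)}$ satisfy item (1) of Definition \ref{defrep}. Item (2) then holds for small $s$.
\end{proof}

We shall also use the following remark. If $g:\D(z,r)\to\C$ is univalent and $|g'|\geq a$, then
\begin{equation}\label{eqdisc}
g(\D(z,r))\supset\D(g(z),ar).
\end{equation}
Indeed, $g^{-1}$ is $1/a$-Lipschitz on the largest disc about $g(z)$ contained in the image. If the radius of this disc were less than $ar$, its preimage would be relatively compact in $\D(z,r)$, and the disc could be enlarged.

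\subsection{Monge--Amp\`ere measures}

We need the following standard facts (see \cite{BT} and \cite[Chapter III]{Dem}). If $u$ is a continuous plurisubharmonic (psh) function and $R$ is a closed positive current, then $dd^cu\wedge R:=dd^c(uR)$ is a closed positive current. For continuous psh functions $u_1,\ldots,u_m$ on an open subset of $\C^m$, the measure $dd^cu_1\wedge\cdots\wedge dd^cu_m$ is symmetric and additive in the $u_j$, depends continuously on them for locally uniform convergence, and gives no mass to proper analytic subsets. It satisfies the Chern--Levine--Nirenberg inequality
\begin{equation}\label{eqCLN}
\int_{\B(\lambda,r)}dd^cu_1\wedge\cdots\wedge dd^cu_m\leq C_m\prod_{j=1}^m\sup_{\B(\lambda,2r)}|u_j|.
\end{equation}
The constant depends only on $m$, since both sides are invariant under translations and dilations.

\subsection{Bifurcation currents}

Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family over a small ball $\Lambda\subset\C^m$. Assume that its critical points are \emph{marked}, that is, listed with multiplicity by holomorphic maps $c_1,\ldots,c_m:\Lambda\to\p^1$. Put $\xi_{n,j}(\lambda):=f_\lambda^n(c_j(\lambda))$. Choose homogeneous polynomial lifts $F_\lambda:\C^2\to\C^2$ of $f_\lambda$ and lifts $\tilde c_j(\lambda)\in\C^2\setminus\{0\}$ of $c_j(\lambda)$, all holomorphic in $\lambda$.

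A function $U_\lambda(Z)$ on $\Lambda\times(\C^2\setminus\{0\})$ will be called \emph{log-homogeneous} if $U_\lambda(tZ)=U_\lambda(Z)+\log|t|$ for $t\in\C^*$. The Green function $G_\lambda:=\lim d^{-n}\log\|F_\lambda^n\|$ is log-homogeneous, is continuous and psh in $(\lambda,Z)$, and satisfies $G_\lambda\circ F_\lambda=d\cdot G_\lambda$ (see \cite[\S1]{BB}). Set
\[\varphi_j(\lambda):=G_\lambda(\tilde c_j(\lambda))\quad\text{and}\quad T_j:=dd^c\varphi_j.\]
DeMarco's formula \cite{DeM2} states that $dd^cL=T_1+\cdots+T_m$.

If $U$ is any continuous log-homogeneous function, $U-G$ descends to a continuous function on $\Lambda\times\p^1$. Hence for each compact $K\subset\Lambda$ there is a constant $C_K$ such that
\begin{equation}\label{eqbounded}
\big|U_\lambda\big(F_\lambda^n(\tilde c_j(\lambda))\big)-d^n\varphi_j(\lambda)\big|\leq C_K\quad\text{for all }\lambda\in K\text{ and }n\geq0.
\end{equation}
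For $U=\log\|\cdot\|$, this says that $d^{-n}\xi_{n,j}^*\omega\to T_j$ with locally uniform convergence of potentials, where $\omega$ is the Fubini--Study form of $\p^1$. Since $\omega\wedge\omega=0$, we get $T_j\wedge T_j=0$; this argument is from \cite[\S1]{Du}. Therefore
\begin{equation}\label{eqmu}
\mu:=(dd^cL)^m=m!\;T_1\wedge\cdots\wedge T_m.
\end{equation}

\section{Local dimension estimates from a repeller}\label{secloc}

In this section we prove Theorem \ref{tmloc}. We use the coordinate on $\p^1$ given by the $s$-repeller of $f_{\lambda_0}$, and we replace $\Lambda$ by a small ball centered at $\lambda_0$ and contained in $W$.

\subsection{The potential of a repeller}

By the implicit function theorem, if $\Lambda$ is small enough, the branches $g_i$ extend to maps $g_{i,\lambda}(z)$, holomorphic in $(\lambda,z)$, which form an $s$-repeller of $f_\lambda$. We may assume that $g_{i,\lambda}(\D)\subset\D(0,1-\delta)$ for a fixed $\delta>0$. Let $\nu$ be the uniform Bernoulli measure on $\Sigma:=\{1,\ldots,\ell\}^{\mathbb N}$, and for $\alpha=\alpha_1\alpha_2\ldots\in\Sigma$ set
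\[h_\alpha(\lambda):=\lim_{k\to\infty}g_{\alpha_1,\lambda}\circ\cdots\circ g_{\alpha_k,\lambda}(0).\]
The limit is uniform, so $h_\alpha(\lambda)$ is continuous in $(\alpha,\lambda)$ and holomorphic in $\lambda$. We have $|h_\alpha|\leq1-\delta$ and $h_{i\alpha}(\lambda)=g_{i,\lambda}(h_\alpha(\lambda))$, and the limit set of the repeller of $f_\lambda$ is $E_\lambda=\{h_\alpha(\lambda):\alpha\in\Sigma\}$.

\begin{lm}\label{lmFrostman}
There is $C>0$ such that, for all $\lambda\in\Lambda$, $z\in\C$ and $r>0$,
\[\int_\Sigma\log^+\frac{r}{|z-h_\alpha(\lambda)|}\,d\nu(\alpha)\leq Cr^s.\]
\end{lm}

\begin{proof}
Put $a:=\ell^{-1/s}$ and omit $\lambda$ from the notation. Write $\alpha=I\alpha'$ with $|I|=k$. Applying \eqref{eqdisc} to $g_I$ on $\D(h_{\alpha'},\delta)$, we find $g_I(\D)\supset\D(h_\alpha,\delta a^k)$. So if $|h_\alpha-h_\beta|<\delta a^k$, then $\alpha$ and $\beta$ have the same first $k$ letters. Thus $\{\alpha:|z-h_\alpha|<t\}$ has measure at most $\ell^{-k}=a^{ks}$ whenever $2t\leq\delta a^k$. Taking the largest such $k$ gives
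\[\nu\{\alpha:|z-h_\alpha|<t\}\leq\Big(\frac{2t}{\delta a}\Big)^s,\]
a bound which is trivial when $2t>\delta$. Now integrate over $0<t<r$ against $dt/t$.
\end{proof}

We define a log-homogeneous function by
\[U_\lambda(x,y):=\int_\Sigma\log|x-h_\alpha(\lambda)y|\,d\nu(\alpha).\]

\begin{lm}\label{lmU}
On $\Lambda\times(\C^2\setminus\{0\})$,
\begin{enumerate}
\item $U$ is continuous and psh, and is pluriharmonic off the closed set $\{x/y\in E_\lambda\}$,
\item $U_\lambda\circ F_\lambda^N-\ell\,U_\lambda$ is psh.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Off that closed set, and in particular near $\{y=0\}$, the integrands are pluriharmonic and locally uniformly bounded. By Lemma \ref{lmFrostman}, $U_\lambda(z,1)$ is the uniform limit, as $r\to0$, of the continuous psh functions $\int\log\max(|z-h_\alpha(\lambda)|,r)\,d\nu(\alpha)$. By log-homogeneity, this takes care of $\{y\neq0\}$.

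(2) Write $F_\lambda^N=(P_\lambda,Q_\lambda)$. The $\ell$ points $h_{i\alpha}(\lambda)$ are distinct preimages of $h_\alpha(\lambda)$ under $f_\lambda^N$. Hence
\[P_\lambda(x,y)-h_\alpha(\lambda)Q_\lambda(x,y)=\Phi_\alpha(\lambda,x,y)\prod_{i=1}^\ell\big(x-h_{i\alpha}(\lambda)y\big),\]
where $\Phi_\alpha$ is a polynomial in $(x,y)$. It is obtained by dividing by a polynomial monic in $x$, so its coefficients are continuous in $(\alpha,\lambda)$ and holomorphic in $\lambda$. Taking $\log|\cdot|$ and integrating in $\alpha$ gives
\[U_\lambda\circ F_\lambda^N=\int_\Sigma\log|\Phi_\alpha|\,d\nu(\alpha)+\ell\,U_\lambda,\]
and the integral is psh.
\end{proof}

We can now introduce the measures with which we work:
\[u_{n,j}(\lambda):=U_\lambda\big(F_\lambda^n(\tilde c_j(\lambda))\big),\qquad S_{n,j}:=dd^cu_{n,j},\qquad\sigma_n:=S_{n,1}\wedge\cdots\wedge S_{n,m}.\]
The two items of Lemma \ref{lmU} give respectively
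\begin{gather}
\xi_{n,j}(\lambda)\in E_\lambda\quad\text{for all }\lambda\in\supp(\sigma_n)\text{ and }1\leq j\leq m,\label{eqland}\\
S_{n+N,j}\geq\ell\,S_{n,j}.\label{eqgrowth}
\end{gather}

\subsection{First step: the support of $\sigma_n$}

\begin{prop}\label{propsupp}
For every $n\geq0$, we have $\supp(\sigma_n)\subset\supp(\mu)$.
\end{prop}

\begin{proof}
Let $\Lambda':=\Lambda\setminus\supp(\mu)$. We claim that for any closed positive current $R$ of bidegree $(m-1,m-1)$ on $\Lambda'$,
\[T_j\wedge R=0\quad\Longrightarrow\quad S_{n,j}\wedge R=0.\]
Let $\chi\geq0$ be a test function on $\Lambda'$. Using \eqref{eqgrowth} and then $T_j\wedge R=0$, we get for all $k\geq0$
\[0\leq\ell^k\int\chi\,S_{n,j}\wedge R\leq\int\chi\,S_{n+kN,j}\wedge R=\int\big(u_{n+kN,j}-d^{\,n+kN}\varphi_j\big)\,dd^c\chi\wedge R.\]
By \eqref{eqbounded}, the right-hand side is bounded independently of $k$. As $\ell\geq2$, the claim follows.

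By \eqref{eqmu}, $T_1\wedge\cdots\wedge T_m=0$ on $\Lambda'$. We apply the claim for $j=1,\ldots,m$ in turn, with $R=\bigwedge_{i<j}S_{n,i}\wedge\bigwedge_{i>j}T_i$. Each application replaces $T_j$ by $S_{n,j}$ in the vanishing product, and the last one gives $\sigma_n=0$ on $\Lambda'$.
\end{proof}

\subsection{Second step: the mass of small balls}

\begin{prop}\label{propdim}
If $\sigma_n\neq0$, then $\dim_H(\supp(\sigma_n))\geq ms$.
\end{prop}

\begin{proof}
By \eqref{eqland}, there is a ball $V$ centered at a point of $\supp(\sigma_n)$ such that $2V\subset\Lambda$ and $|\xi_{n,j}|<1$ on $2V$ for all $j$. The holomorphic functions $\psi_{\alpha,j}:=\xi_{n,j}-h_\alpha$ are bounded by $2$ on $2V$, so they have a common Lipschitz constant $M>0$ on $V$. By log-homogeneity, $u_{n,j}$ differs from $\int_\Sigma\log|\psi_{\alpha,j}|\,d\nu(\alpha)$ by a pluriharmonic function on $V$.

Consider a ball $B=\B(\lambda_1,r)$ with $2B\subset V$, and set
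\[\Sigma_j:=\{\alpha:|\psi_{\alpha,j}(\lambda_1)|\leq3Mr\},\qquad v_j:=\int_{\Sigma_j}\log\frac{|\psi_{\alpha,j}|}{5Mr}\,d\nu(\alpha).\]
For $\alpha\notin\Sigma_j$ we have $|\psi_{\alpha,j}|\geq Mr$ on $2B$. Hence $u_{n,j}-v_j$ is pluriharmonic on $2B$, and $v_j$ is a continuous potential of $S_{n,j}$ there. For $\alpha\in\Sigma_j$ we have $|\psi_{\alpha,j}|\leq5Mr$ on $2B$. Hence Lemma \ref{lmFrostman}, with $z=\xi_{n,j}(\lambda)$, gives
\[-C(5Mr)^s\leq v_j(\lambda)\leq0\quad\text{for }\lambda\in2B.\]
By \eqref{eqCLN}, $\sigma_n(B)\leq C'r^{ms}$ with $C'$ independent of $B$. We conclude by the mass distribution principle, applied to the restriction of $\sigma_n$ to $\frac12V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmloc}]
By \eqref{eqbounded}, $d^{-n}u_{n,j}\to\varphi_j$ locally uniformly, so $m!\,d^{-mn}\sigma_n\to\mu$. Since $\lambda_0\in\supp(\mu)$, we have $\sigma_n\neq0$ for some $n$. By Propositions \ref{propsupp} and \ref{propdim}, $\supp(\sigma_n)$ is a subset of $W\cap\supp(\mu)$ of dimension at least $ms$. By \eqref{eqland} and Section \ref{secrep}, it consists of Misiurewicz parameters.
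\end{proof}

\section{Large repellers for Misiurewicz maps}\label{secMis}

We now prove Theorem \ref{tmMis}. Let $H$ be a hyperbolic set which meets all the critical orbits of $f$. We add a repelling cycle to $H$ and place $\infty$ on this cycle. The critical orbits of an iterate of $f$ also meet $H$, and a repeller of an iterate is a repeller of $f$. We may therefore assume that $\infty\in H$ is a repelling fixed point and that $\|f'\|>2$ on a compact neighborhood $V$ of $H$.

Let $\mathcal P$ be the union of $H$ and the critical orbits. As $\mathcal P\setminus H$ is finite, $\mathcal P$ is compact, and some iterate of $f$ maps it into $H$. Consequently,
\begin{equation}\label{eqinv}
X\subset\mathcal P\ \text{ and }\ f(X)=X\quad\Longrightarrow\quad X\subset H.
\end{equation}

Let us recall why $\J_f=\p^1$. An orbit which eventually stays in $V$ lies in $\J_f$. So all critical points are in $\J_f$, and there is no attracting or parabolic basin. By Sullivan's theorem and the classification of periodic Fatou components, it remains to exclude a cycle of Siegel discs or Herman rings. The boundary of such a cycle lies in the closure of the critical orbits (see \cite[\S\S11, 15, 16]{Mi} for these facts), hence in $H$ by \eqref{eqinv}. The invariant curves close to this boundary would then carry orbits of the Fatou set which stay in $V$, and this is impossible.

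\subsection{Univalent returns to a disc}

For a disc $B\subset\C$, let $A_B$ be the set of points $z$ such that, for infinitely many $n$, there is an inverse branch $g$ of $f^n$ defined on $4B$ with $z\in g(B)$. This is a $G_\delta$ set and $f(A_B)\subset A_B$. An orbit which meets $A_B$ thus meets $A_B\cap B$.

\begin{lm}\label{lmreturn}
There is a disc $B\subset\C$ such that $\Leb(A_B\cap B)>0$.
\end{lm}

\begin{proof}
We consider only discs with rational center and radius. It suffices to show that every orbit $(z_n)_{n\geq0}$ avoiding $\infty$ meets some $A_B$. Indeed, the countably many sets $f^{-k}(A_B\cap B)$ then cover all but countably many points, so they cannot all be null.

Let $X$ be the set of accumulation points of $(z_n)$. Then $f(X)=X$, and $X\neq\{\infty\}$ because $\infty$ is repelling. If $X\not\subset\mathcal P$, choose $B$ meeting $X$ with $4B\cap\mathcal P=\emptyset$. All inverse branches of all iterates are defined on $4B$, so $z_0\in A_B$.

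Otherwise $X\subset H$ by \eqref{eqinv}, and after dropping finitely many terms the orbit stays in $V$. By compactness, there is $\rho>0$ such that, for every $x\in V$, the branch of $f^{-1}$ sending $f(x)$ to $x$ is defined and contracting on the spherical disc of radius $\rho$ about $f(x)$. Composing these, we obtain a branch of $f^{-n}$ on the spherical disc of radius $\rho$ about $z_n$ which sends $z_n$ to $z_0$. Choose $B$ meeting $X$ such that $4B$ has spherical diameter less than $\rho$. Then again $z_0\in A_B$.
\end{proof}

\subsection{Construction of the repeller}

\begin{proof}[Proof of Theorem \ref{tmMis}]
After an affine change of coordinate, the disc of Lemma \ref{lmreturn} is $B=\D(0,1/2)$. Fix a compact set $A\subset A_B\cap B$ of positive area.

Any inverse branch $g$ of $f^n$ on $4B=\D(0,2)$ is univalent, and omits the fixed point $\infty$. Put $a(g):=\min_{\overline\D}|g'|$. By \eqref{eqdisc} and Koebe's distortion theorem, there is a universal constant $\kappa\geq1$ such that
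\[\D\big(z,a(g)/2\big)\subset g(\overline\D)\subset\D\big(z,\kappa a(g)\big)\quad\text{for all }z\in g(B).\]
The disc on the left is mapped into $\overline\D$ by $f^n$. On the other hand, since $\J_f=\p^1$, any fixed disc is mapped onto $\p^1$ by all sufficiently high iterates. So, given $0<\varepsilon<1/(2\kappa)$, each $z\in A$ lies in $g(B)$ for some branch $g$ with $a(g)<\varepsilon$.

By compactness and Vitali's covering lemma, we can select finitely many such pairs $(z_i,g_i)$, $1\leq i\leq q$, so that, with $a_i:=a(g_i)$, the discs $\D(z_i,\kappa a_i)$ are pairwise disjoint and the discs $\D(z_i,3\kappa a_i)$ cover $A$. The sets $g_i(\overline\D)$ are then pairwise disjoint subsets of $\D$. Since $s<2$, for $\varepsilon$ small enough we have
\[\sum_{i=1}^qa_i^s\geq\varepsilon^{s-2}\sum_{i=1}^qa_i^2\geq\varepsilon^{s-2}\,\frac{\Leb(A)}{9\pi\kappa^2}>1.\]

It remains to pass to branches of a single iterate with a common derivative bound. Choose $k$ such that $(\sum_ia_i^s)^k>(k+1)^q$. Sort the words $I=i_1\ldots i_k$ according to the number of occurrences of each letter, which gives at most $(k+1)^q$ classes. Within a class, the maps $g_I=g_{i_1}\circ\cdots\circ g_{i_k}$ are inverse branches of the same iterate of $f$, and the products $a_I:=a_{i_1}\cdots a_{i_k}$ have the same value. Since $\sum_Ia_I^s>(k+1)^q$, there is a class whose cardinality $\ell$ and common value $a$ satisfy $\ell a^s>1$. As $a<1$, we have $\ell\geq2$. The maps $g_I$ of this class send $\overline\D$ onto pairwise disjoint subsets of $\D$ and satisfy $|g_I'|\geq a>\ell^{-1/s}$ on $\overline\D$. They form an $s$-repeller.
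\end{proof}

\section{The dimension of the strong bifurcation locus}\label{secend}

We recall the following from \cite[\S6]{BB}. The space $\M_d$ is a connected complex orbifold of dimension $m$. In each orbifold chart, $\mu_\bif$ is given by the Monge--Amp\`ere measure of the continuous psh function $L$, so it gives no mass to proper analytic subsets. Outside a proper analytic subset $Z$, the space $\M_d$ is smooth and the quotient map $\rat_d\to\M_d$ from the space of degree $d$ rational maps has local holomorphic sections. We add to $Z$ the proper analytic subset formed by the classes of maps with a multiple critical point.

\begin{proof}[Proof of Theorem \ref{tmmain}]
Since $\mu_\bif(\Omega\setminus Z)=\mu_\bif(\Omega)>0$, there is a point $\lambda_0\in\supp(\mu_\bif)$ in $\Omega\setminus Z$. A small coordinate ball $\Lambda\subset\Omega\setminus Z$ about $\lambda_0$ parametrizes a holomorphic family $(f_\lambda)$ with marked critical points, for which $\mu=\mu_\bif|_\Lambda$.

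By Lemma \ref{lmexist}, Theorem \ref{tmloc} applies at $\lambda_0$ with some $s>0$. In particular, there is a Misiurewicz parameter $\lambda_1\in\Lambda\cap\supp(\mu)$. By Theorem \ref{tmMis}, Theorem \ref{tmloc} applies at $\lambda_1$ with every $0<s<2$, and gives
\[\dim_H(\supp(\mu_\bif)\cap\Omega)\geq(2d-2)s.\]
We let $s$ tend to $2$. The opposite inequality holds because $\M_d$ has real dimension $2(2d-2)$.
\end{proof}

\begin{thebibliography}{AGMV}

\bibitem[AGMV]{AGMV} M.~Astorg, T.~Gauthier, N.~Mihalache and G.~Vigny, \emph{Collet, Eckmann and the bifurcation measure}, Invent. Math. 217 (2019), 749--797.

\bibitem[BB]{BB} G.~Bassanelli and F.~Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\p^k$}, J. Reine Angew. Math. 608 (2007), 201--235.

\bibitem[BT]{BT} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

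\bibitem[Bi]{Bi} F.~Bianchi, \emph{Misiurewicz parameters and dynamical stability of polynomial-like maps of large topological degree}, Math. Ann. 373 (2019), 901--928.

\bibitem[BE]{BE} X.~Buff and A.~Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex dynamics: families and friends, A K Peters, 2009, 491--512.

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[DeM1]{DeM1} L.~DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. 8 (2001), 57--66.

\bibitem[DeM2]{DeM2} L.~DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. 326 (2003), 43--73.

\bibitem[Du]{Du} R.~Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. (6) 22 (2013), 445--464.

\bibitem[DF]{DF} R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

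\bibitem[G1]{G1} T.~Gauthier, \emph{Strong bifurcation loci of full Hausdorff dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 45 (2012), 947--984.

\bibitem[G2]{G2} T.~Gauthier, \emph{Higher bifurcation currents, neutral cycles and the Mandelbrot set}, Indiana Univ. Math. J. 63 (2014), 917--937.

\bibitem[G3]{G3} T.~Gauthier, \emph{Dynamical pairs with an absolutely continuous bifurcation measure}, arXiv:1810.02385.

\bibitem[M1]{McU} C.~T.~McMullen, \emph{The Mandelbrot set is universal}, in The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. 274, 2000, 1--17.

\bibitem[M2]{McH} C.~T.~McMullen, \emph{Hausdorff dimension and conformal dynamics II: geometrically finite rational maps}, Comment. Math. Helv. 75 (2000), 535--593.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

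\bibitem[Re]{Re} L.~Rempe, \emph{Hyperbolic dimension and radial Julia sets of transcendental functions}, Proc. Amer. Math. Soc. 137 (2009), 1411--1420.

\bibitem[Sh]{Sh} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. (2) 147 (1998), 225--267.

\bibitem[Si]{Si} N.~Sibony, \emph{Dynamique des applications rationnelles de $\p^k$}, in Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[T]{Tan} Tan Lei, \emph{Hausdorff dimension of subsets of the parameter space for families of rational maps}, Nonlinearity 11 (1998), 233--246.

\bibitem[U]{U} M.~Urba\'nski, \emph{Rational functions with no recurrent critical points}, Ergodic Theory Dynam. Systems 14 (1994), 391--414.

\end{thebibliography}

\end{document}
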